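\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[DIV=12,oneside]{typearea}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\pv}{p.v.}
\DeclareMathOperator{\Tail}{Tail}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}
\allowdisplaybreaks

\title[Boundary estimates for parabolic nonlocal equations]{A short proof of
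optimal boundary regularity and Dirichlet heat kernel estimates for parabolic
nonlocal equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $C^s$ boundary regularity, the Hopf lemma, and the
two-sided Dirichlet heat kernel bounds of Svinger and Weidner for nonlocal
parabolic equations in divergence form, with time-dependent H\"older
coefficients, in $C^{1,\alpha}$ domains. All three follow from the fact that the
integral of the heat kernel against one function comparable to $d_\Omega^s$ is
almost constant in time. The proof needs no Morrey or Campanato iteration at the
boundary, no blow-up, no Liouville theorem, and no earlier result on boundary
regularity.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to give a short derivation of the sharp boundary
behavior of solutions to
\begin{equation}\label{eq:PDE}
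\left\{\begin{aligned}
\partial_t u-\cL_t u&=f &&\text{in } (-1,0)\times(\Omega\cap B_1),\\
u&=0 &&\text{in } (-1,0)\times(B_1\setminus\Omega),
\end{aligned}\right.
\end{equation}
and of the corresponding Dirichlet heat kernel, when $\Omega\subset\R^d$ is of
class $C^{1,\alpha}$.

The setting is that of \cite{SW25}. We fix $s\in(0,1)$ and $d>2s$, and let
\[
-\cL_t u(t,x)=\pv\int_{\R^d}\big(u(t,x)-u(t,y)\big)K(t,x,y)\dd y .
\]
Throughout, $K$ is a Borel function on $\R\times\R^d\times\R^d$ such that, for
some $0<\lambda\le\Lambda$,
\begin{equation}\label{eq:ell}
K(t,x,y)=K(t,y,x),\qquad \lambda\le |x-y|^{d+2s}K(t,x,y)\le\Lambda .
\end{equation}
Its regularity in a set $\mathcal A\subset\R\times\R^d$ is expressed by the
condition
\begin{equation}\label{eq:hol}
|K(t+\tau,x+h,y+h)-K(t,x,y)|\le\Lambda\frac{|h|^\sigma+|\tau|^{\sigma/(2s)}}{|x-y|^{d+2s}}
\quad\forall (t,x),(t,y)\in\mathcal A,\ (\tau,h)\in Q_1 .
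\end{equation}
Here $Q_R=(-R^{2s},0]\times B_R$. We also write
$Q_R^\Omega=Q_R\cap(\R\times\Omega)$ and
$d_\Omega=\operatorname{dist}(\cdot,\Omega^c)$.

\subsection{Optimal boundary regularity}

For elliptic equations, $C^s$ regularity up to the boundary was proved in
\cite{RS14} for the fractional Laplacian, in \cite{RW24} for translation
invariant kernels satisfying \eqref{eq:ell}, and in \cite{KiWe24} for H\"older
continuous coefficients. Grube and Ros-Oton \cite{GR26} recently gave a new proof
in the translation invariant case, which covers all symmetric L\'evy operators of
order $2s$. Parabolic equations driven by stable operators were treated in
\cite{FR17}. The general parabolic result is due to Svinger and Weidner
\cite[Theorem 1.1]{SW25}. It involves the space $C^s_p$ of functions that are
$C^s$ in $x$ and $C^{1/2}$ in $t$, and the quantity
\[
\Tail(u;R,x_0)=R^{2s}\int_{\R^d\setminus B_R(x_0)}\frac{|u(t,y)|}{|y-x_0|^{d+2s}}\dd y .
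\]

\begin{Theorem}\label{thm:reg}
Let $\alpha,\sigma\in(0,s)$, $p>2$, and let $q,r\ge1$ satisfy
$\frac1q+\frac{d}{2sr}<\frac12$. Let $\Omega$ be a $C^{1,\alpha}$ domain with
$0\in\partial\Omega$, and assume \eqref{eq:ell} and \eqref{eq:hol} with
$\mathcal A=Q_1$. Let $u$ be a weak solution to \eqref{eq:PDE} with
$f\in L^q_tL^r_x(Q_1^\Omega)$ and $\Tail(u;1/2,0)\in L^p((-1,0))$.
\begin{itemize}
\item[(i)] With $C=C(d,s,\sigma,\lambda,\Lambda,p,q,r,\alpha,\Omega)$, it holds
\[
\|u\|_{C^s_p(\overline{Q^\Omega_{1/2}})}\le C\Big(\|u\|_{L^2(Q_1^\Omega)}
+\|\Tail(u;1/2,0)\|_{L^p((-1,0))}+\|f\|_{L^q_tL^r_x(Q_1^\Omega)}\Big).
\]
\item[(ii)] Let in addition $f\ge0$, and $u\ge0$ in $(-1,0)\times\R^d$. Then
either $u=0$ a.e.\ in $(-1,-2^{-2s})\times\R^d$, or $u\ge c\,d_\Omega^s$ in
$Q_{1/2}^\Omega$ for some $c>0$, which also depends on $u$.
\end{itemize}
\end{Theorem}

\begin{Remark}
In \cite{SW25}, the first alternative in (ii) is stated on the whole interval
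$(-1,0)$. This has to be corrected as above. Indeed, let
$t_*\in(-2^{-2s},0)$ and $f=\ind_{\{t>t_*\}}$. The solution with zero initial and
exterior data is nonnegative and nontrivial, but it vanishes for $t\le t_*$. The
proof in \cite{SW25} treats the case $u>0$ in $Q_1^\Omega$, which is contained in
(ii). By continuity, the two alternatives in (ii) exclude each other, so (ii)
gives the lower bound whenever it is true.
\end{Remark}

\subsection{Dirichlet heat kernel estimates}

Let $p_\Omega(t,x,y)$ be the fundamental solution of $\partial_t-\cL_t$ in
$\Omega$ with zero exterior data and pole $(0,y)$. Sharp bounds for $p_\Omega$ go
back to \cite{CKS10} for the fractional Laplacian in $C^{1,1}$ domains. They were
related to survival probabilities in \cite{BGR10}. For time-independent kernels
satisfying \eqref{eq:ell}--\eqref{eq:hol}, they were deduced in \cite{CS25} from
the elliptic results of \cite{KiWe24}. The general case is the other main result
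of Svinger and Weidner \cite[Theorem 1.3]{SW25}.

\begin{Theorem}\label{thm:hk}
Let $\alpha,\sigma\in(0,s)$ and let $\Omega$ be a bounded $C^{1,\alpha}$ domain.
Assume \eqref{eq:ell} and \eqref{eq:hol} with $\mathcal A=(0,1)\times\Omega'$,
where $\Omega\Subset\Omega'$. Then, for $t\in(0,1)$ and $x,y\in\Omega$,
\[
p_\Omega(t,x,y)\asymp\Big(1\wedge\frac{d_\Omega(x)}{t^{1/(2s)}}\Big)^s
\Big(1\wedge\frac{d_\Omega(y)}{t^{1/(2s)}}\Big)^s
\Big(t^{-\frac d{2s}}\wedge\frac{t}{|x-y|^{d+2s}}\Big),
\]
with constants depending only on $d,s,\sigma,\lambda,\Lambda,\alpha,\Omega,\Omega'$.
\end{Theorem}

We prove both theorems. The higher order boundary Harnack principle of
\cite{SW25} is not considered here.

\subsection{Strategy of the proofs}

The proof in \cite{SW25}, the only one we know of, starts from the elliptic
boundary theory of \cite{RW24,KiWe24}. It derives a Liouville theorem and a
boundary expansion for the frozen operator. It then runs a Morrey iteration to
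reach $C^{s-\eps}_p$, a Campanato iteration to reach $C^s_p$, and both iterations
again for the Hopf lemma. The heat kernel is estimated last.

We begin with the heat kernel. Fix $x_0\in\Omega$ and let
$v(t,y)=p_\Omega(t,y,x_0)$. We freeze $K$ once, at the pole, and bend the
half-space solution of the frozen operator so that it vanishes outside $\Omega$.
This gives a function $\psi$ with $\psi\asymp d_\Omega^s$ near $x_0$. It need not
be a sub- or supersolution, but it is an admissible test function. We compare
\[
N(t)=\int v(t,y)\psi(y)\dd y\qquad\text{and}\qquad
A(t)=\sup_{0<\tau\le t}\sqrt\tau\int v(\tau,y)\dd y\le 1 .
\]
The Caccioppoli inequality gives, for some $\delta>0$,
\begin{equation}\label{eq:intro1}
|N(t)-\psi(x_0)|\le Ct^{\frac{\delta}{2s}}A(t).
\end{equation}
On the other hand, little mass lies close to $\partial\Omega$ or far from $x_0$.
Hence, for $\eps\in(0,1)$ and small $t$,
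\begin{equation}\label{eq:intro2}
A(t)\le C\eps^{-s}\sup_{\tau\le t}N(\tau)+C\eps^sA(t).
\end{equation}
By absorption, $A(t)\le Cd^s_\Omega(x_0)$ for small $t$, and then
\eqref{eq:intro1} yields $N(t)\ge c\,d^s_\Omega(x_0)$. So one computation gives
both the upper and the lower bound.

Theorem \ref{thm:hk} then follows from the Chapman--Kolmogorov identity, Theorem
\ref{thm:reg}(i) from testing \eqref{eq:PDE} with the heat kernel, and Theorem
\ref{thm:reg}(ii) from comparison. The conditions on $p,q,r$ enter through a
single application of H\"older's inequality, see \eqref{eq:exponents}.

Apart from textbook material, we use only the three results in Subsection
\ref{sec:aux}: interior H\"older estimates, the weak Harnack inequality, and the
heat kernel upper bound in $\R^d$. None of them involves a boundary, and all
three are also used in \cite{SW25}.

Several ingredients are borrowed. The half-line solution is the renewal function
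from the fluctuation theory of L\'evy processes \cite{Sil80},
\cite[Chapter VI]{Ber96}. Its composition with a distance function serves as a
barrier in \cite{BGR15}. Freezing estimates in the energy space appear in
\cite{KiWe24,SW25}, and half-space solutions shifted on each scale appear in
\cite{GR26}. For the fractional Laplacian, it is remarked in \cite{FR17} that
heat kernel bounds imply boundary regularity. Closest in spirit to
\eqref{eq:intro1}--\eqref{eq:intro2} is the work of Denisov, Sakhanenko, and
Wachtel \cite{DSW16,DSW18}, who obtain survival probabilities of one-dimensional
random walks from the slow variation of a similar expectation. Our contribution
is to carry out such an argument by energy estimates, for operators in divergence
form that cannot be evaluated pointwise on a barrier.

\subsection{Outline}

Section \ref{sec:prelim} fixes the notation and collects known results. The
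half-line solution is constructed in Section \ref{sec:TI}, and the test function
$\psi$ in Section \ref{sec:freeze}. Section \ref{sec:hk} contains the main
argument and the proof of Theorem \ref{thm:hk}. The two parts of Theorem
\ref{thm:reg} are proved in Sections \ref{sec:Cs} and \ref{sec:Hopf}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and weak solution concept}

The constants hidden in $\lesssim$, $\gtrsim$, $\asymp$ depend only on the
parameters of the statement being proved. We set $Q_R(z_0)=z_0+Q_R$ and
$|(t,x)|_p=|t|^{1/(2s)}+|x|$, and $[\,\cdot\,]_{C^\beta_p}$ is the H\"older
seminorm with respect to $|\cdot|_p$. We write
\begin{gather*}
[\varphi]^2_{H^s(U)}=\iint_{U\times U}\frac{(\varphi(x)-\varphi(y))^2}{|x-y|^{d+2s}}\dd x\dd y,
\qquad \|u\|_{L^1_{2s}}=\int_{\R^d}\frac{|u(y)|}{(1+|y|)^{d+2s}}\dd y,\\
\cE_t(u,\varphi)=\frac12\iint_{\R^d\times\R^d}(u(x)-u(y))(\varphi(x)-\varphi(y))K(t,x,y)\dd x\dd y,
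\end{gather*}
and $[\varphi]=[\varphi]_{H^s(\R^d)}$. The space $H^s_D$ consists of all
$\varphi\in H^s(\R^d)$ that vanish a.e.\ outside $D$. A \emph{frozen kernel} is
an even function $K_0$ with $\lambda\le|h|^{d+2s}K_0(h)\le\Lambda$, and
$\cE^{K_0}$ is the form with kernel $K_0(x-y)$. Finally, we set
\[
H(t,x)=\frac{t}{(t^{1/(2s)}+|x|)^{d+2s}}\asymp t^{-\frac d{2s}}\wedge\frac t{|x|^{d+2s}} .
\]
By scaling, $\|H(t,\cdot)\|_{L^{r'}}\asymp t^{-d/(2sr)}$ for $1\le r\le\infty$.

\begin{Definition}
Let $I$ be an interval, $D\subset\R^d$ be bounded and open, and
$f\in L^2(I\times D)$. A function
$u\in L^\infty(I;L^2(D))\cap L^1(I;L^1_{2s})$ is a \emph{weak solution} to
$\partial_tu-\cL_tu=f$ in $I\times D$ if
$(u(t,x)-u(t,y))^2|x-y|^{-d-2s}$ is integrable on $I\times D\times D'$ for some
$D'\Supset D$, and
\[
-\int_I\int_D u\,\partial_t\varphi+\int_I\cE_t(u,\varphi)=\int_I\int_Df\varphi
\]
for all $\varphi\in H^1(I;L^2(D))\cap L^2(I;H^s_D)$ with compact support in time.
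If $f=0$, we call $u$ \emph{caloric}.
\end{Definition}

In Theorem \ref{thm:reg} we have $q>2$ and $r>d/s>2$, so $f$ is indeed square
integrable.

We freely use the basic variational theory (see \cite{FKV15}). The space
\[
\cW(I;D)=L^2(I;H^s_D)\cap H^1(I;(H^s_D)^*)
\]
embeds into $C(\overline I;L^2(D))$, and the product rule holds for
$t\mapsto\int uv$ when $u,v\in\cW(I;D)$. The problem with zero exterior data and
initial datum in $L^2(D)$ has a unique solution in $\cW(I;D)$. We denote by
$P_{\tau,t}$ its solution operator from time $\tau$ to time $t$ for $f=0$. For
general $f$, the solution is given by Duhamel's formula. Weak solutions obey the
comparison principle, as one sees by testing with the positive part of their
difference.

\subsection{Auxiliary results for weak solutions}\label{sec:aux}

In this subsection and the next one, only \eqref{eq:ell} is assumed, and the
constants depend on $d,s,\lambda,\Lambda$.

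\begin{Proposition}[Interior regularity]\label{prop:int}
There are $\beta,\eps_0>0$ with the following properties. Let $v$ be caloric in
$Q_R(z_0)$, with $|v|\le1$ in $(t_0-R^{2s},t_0)\times\R^d$.
\begin{itemize}
\item[(i)] It holds $[v]_{C^\beta_p(Q_{R/2}(z_0))}\lesssim R^{-\beta}$.
\item[(ii)] If $|K(t,x,y)-K_0(x-y)|\le\eps_0|x-y|^{-d-2s}$ for a frozen kernel
$K_0$ and all $(t,x),(t,y)\in Q_R(z_0)$, then
$[v]_{C^s_p(Q_{R/2}(z_0))}\lesssim R^{-s}$.
\end{itemize}
\end{Proposition}

For (i), see \cite{FK13} or \cite[Theorem 1.5]{KaWe24}. Part (ii) is a special
case of \cite[Theorem 1.2]{BKK23}, which is stated for $d\ge2$. If $d=1$, apply
it to $v(t,x_1)$, which is caloric in two variables for the kernel
$c_s|x_1-y_1|^{1+2s}K(t,x_1,y_1)|x-y|^{-2-2s}$.

\begin{Proposition}[Weak Harnack inequality]\label{prop:whi}
Let $v$ be a weak solution with $f\ge0$ in
$(t_0,t_0+8R^{2s})\times B_{8R}(x_0)$, and let $v(t,\cdot)\ge0$ in $\R^d$ for
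these times. Then
\[
\int_{t_0+R^{2s}}^{t_0+2R^{2s}}\int_{\R^d}\frac{v(t,y)}{(R+|y-x_0|)^{d+2s}}\dd y\dd t
\lesssim\essinf_{(t_0+4R^{2s},\,t_0+8R^{2s})\times B_R(x_0)}v .
\]
\end{Proposition}

This is \cite[Theorem 1.9]{KaWe24}, in the form of \cite[Theorem 3.1]{LW25}. We
use it in the following way. Let $\kappa\in(0,1)$, $t_2-t_1\le R^{2s}$, and let
$v\ge0$ be a weak solution with $f\ge0$ in $(t_1,t_2)\times B_{\kappa R}(x_0)$.
Apply the proposition with the radius $cR$, where $c=c(\kappa,s)$ is small, on a
bounded number of consecutive time intervals. This gives
\begin{equation}\label{eq:whi}
\int_{t_1+\kappa R^{2s}}^{t_2-\kappa R^{2s}}\int_{\R^d}\frac{v(t,y)}{(R+|y-x_0|)^{d+2s}}\dd y\dd t
\le C(\kappa)\essinf_{Q_{cR}(t_2,x_0)}v .
\end{equation}

\begin{Proposition}[Upper bound in $\R^d$]\label{prop:free}
Let $0\le\varphi\in L^2(\R^d)$. The solution $v$ to $\partial_tv-\cL_tv=0$ in
$(\tau,T)\times\R^d$ with $v(\tau)=\varphi$ satisfies
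$0\le v(t)\lesssim H(t-\tau,\cdot)*\varphi$.
\end{Proposition}

See \cite[Proposition 4.1 and Theorem 1.3]{LW25}, which builds on \cite{KaWe23}.

\subsection{Basic properties of the heat kernel}

The next two lemmas are standard. We include their short proofs.

\begin{Lemma}\label{lem:kernel}
Let $D$ be bounded and open. Then
$P_{\tau,t}\varphi(x)=\int p_{\tau,t}(x,y)\varphi(y)\dd y$ for a kernel that is
continuous in $D\times D$, vanishes elsewhere, and has the following properties.
\begin{itemize}
\item[(i)] It holds $0\le p_{\tau,t}(x,y)\lesssim H(t-\tau,x-y)$, and the
integral of $p_{\tau,t}$ in either variable is at most one. For $\tau<\theta<t$,
\begin{equation}\label{eq:CK}
p_{\tau,t}(x,y)=\int p_{\theta,t}(x,z)\,p_{\tau,\theta}(z,y)\dd z .
\end{equation}
\item[(ii)] Let $y\in D$. The function $(t,x)\mapsto p_{\tau,t}(x,y)$ is caloric
and belongs to $\cW((\theta,T);D)$ whenever $\tau<\theta<T$. If $\varphi$ is
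bounded and continuous, then $\int p_{\tau,t}(x,y)\varphi(x)\dd x\to\varphi(y)$
as $t\searrow\tau$.
\item[(iii)] The heat kernel associated with $K(-t,x,y)$ is $p_{-t,-\tau}(y,x)$.
\end{itemize}
\end{Lemma}

In this notation, $p_\Omega(t,x,y)=p_{0,t}(x,y)$ with $D=\Omega$.

\begin{proof}
By the product rule, the adjoint $P^*_{\tau,t}$ is the solution operator of the
time-reversed equation. Compare $P_{\tau,t}\varphi$ and $P^*_{\tau,t}\varphi$ with
constants and with the solutions in $\R^d$. By Proposition \ref{prop:free} and
uniqueness, the kernel exists and satisfies (i) and (iii) almost everywhere. By
Proposition \ref{prop:int}(i), both operators map $L^1(D)$ boundedly into
$C^\beta_{\rm loc}(D)$. Hence $x\mapsto p_{\theta,t}(x,\cdot)$ and
$y\mapsto p_{\tau,\theta}(\cdot,y)$ are continuous from $D$ to $L^\infty(D)$, and
\eqref{eq:CK} provides a continuous version of the kernel. Since
$p_{\tau,t}(\cdot,y)=P_{\theta,t}\,p_{\tau,\theta}(\cdot,y)$, the first claim in
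(ii) follows.

For the second claim, extend $(\tau,y)\mapsto P^*_{\tau,t}\ind_D(y)$ by the value
one to $\tau>t$. This function solves the time-reversed equation in $D$ across
$\tau=t$, and takes values in $[0,1]$. Proposition \ref{prop:int}(i) gives
$|1-\int p_{\tau,t}(x,y)\dd x|\lesssim (t-\tau)^{\beta/(2s)}d_D(y)^{-\beta}$.
Together with the upper bound in (i), this proves the claim.
\end{proof}

\begin{Lemma}[Caccioppoli inequality]\label{lem:cacc}
Let $v$ be a weak solution in $(t_1,t_2)\times D$. Let $\chi(t,x)$ be smooth with
bounded derivatives, $0\le\chi\le1$, and $\chi v\in\cW((t_1,t_2);D)$. Then
\[
\|\chi v(t_2)\|_{L^2}^2+\lambda\int_{t_1}^{t_2}[\chi v]^2\dd t
\le\|\chi v(t_1)\|_{L^2}^2+\int_{t_1}^{t_2}\Big(\Lambda J+\int_D\big(v^2\partial_t(\chi^2)+2\chi^2fv\big)\dd x\Big)\dd t,
\]
where $J=\iint|v(x)v(y)|(\chi(x)-\chi(y))^2|x-y|^{-d-2s}\dd x\dd y$. If
$|\nabla\chi|\lesssim R^{-1}$, then
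\begin{equation}\label{eq:J}
J\lesssim R^{-2s}\|v(t)\|_{L^\infty(\supp\chi(t))}\|v(t)\|_{L^1(\R^d)} .
\end{equation}
\end{Lemma}

\begin{proof}
Test the equation with $\chi^2v$ and use the identity
\[
\cE_t(v,\chi^2v)=\cE_t(\chi v,\chi v)-\frac12\iint v(x)v(y)(\chi(x)-\chi(y))^2K(t,x,y)\dd x\dd y .
\]
For \eqref{eq:J}, note that the integrand vanishes unless $x$ or $y$ lies in
$\supp\chi(t)$, and that
$\int(\chi(x)-\chi(y))^2|x-y|^{-d-2s}\dd x\lesssim R^{-2s}$ for every $y$.
\end{proof}

\subsection{Admissible points}

The regularity of $K$ and $\Omega$ will be used only through the following
notion.

\begin{Definition}\label{def:adm}
Let $D$ be bounded and open, $x_0\in D$, and let $t_0$ be an endpoint of an open
interval $I$ with $|I|\le1$. We call $(t_0,x_0)$ \emph{admissible} for $(I,D)$,
with constants $R_0\in(0,1/4]$ and $\Lambda_0\ge1$, if the following holds in
some orthonormal coordinates centered at $x_0$.
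\begin{itemize}
\item[(A1)] There is a frozen kernel $K_0$ such that, for $t\in I$ and
$x,y\in\R^d$,
\[
|K(t,x,y)-K_0(x-y)|\le\Lambda_0\big(|t-t_0|^{\frac1{2s}}+|x|+|y|\big)^\sigma|x-y|^{-d-2s}.
\]
\item[(A2)] There is a function $\omega(x)=x_d-g(x')$ on $\R^d$ with
$\|\nabla g\|_{L^\infty}+[\nabla g]_{C^\alpha}\le\Lambda_0$ and
$\Lambda_0^{-1}d_D\le\omega_+\le\Lambda_0d_D$ in $B_{R_0}$.
\end{itemize}
\end{Definition}

\begin{Lemma}\label{lem:adm}
In Theorem \ref{thm:hk}, the points $(0,x_0)$ and $(t,x_0)$ are admissible for
$((0,t),\Omega)$, for all $t\in(0,1)$ and $x_0\in\Omega$. In Theorem
\ref{thm:reg}, every $(t_0,x_0)\in Q_{3/4}^\Omega$ is admissible for
$((-1,t_0),\Omega\cap B_1)$. The constants $R_0,\Lambda_0$ do not depend on the
point.
\end{Lemma}

\begin{proof}
Let $R_0$ be small and move $x_0$ to the origin. Set $K_0(h)=K(t_0,h/2,-h/2)$,
where $t_0$ is the endpoint in question. If $x,y\in B_{R_0}$, then the points
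$\pm\frac{x-y}2$ also lie in $B_{R_0}$, and they differ from $x,y$ by the shift
$\frac{x+y}2$. So (A1) follows from \eqref{eq:hol}, applied at the later of the
times $t,t_0$. For all other $x,y$ it follows from \eqref{eq:ell}. For (A2), take
$\omega=x_d+2R_0$ if $d_D(0)\ge2R_0$. Otherwise, let $g$ be an extension of a
local graph function of $\partial\Omega$.
\end{proof}

\section{Translation invariant case}\label{sec:TI}

The only information that we need on the frozen operator is the existence of a
half-space solution. This is known (see \cite{Sil80,BGR15},
\cite[Theorem 1.4]{RW24}, \cite[Theorem 1.1]{GR26}). We include a direct proof,
based on the classical Wiener--Hopf factorization.

\begin{Proposition}\label{prop:b}
Let $K_0$ be a frozen kernel and $e\in\R^d$ with $1\le|e|\le2\Lambda_0$. There is
a nondecreasing function $b:\R\to[0,\infty)$ with
\begin{equation}\label{eq:b}
b(x)\asymp x_+^s,\qquad |b(x)-b(y)|\lesssim|x-y|^s,
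\end{equation}
such that $\cE^{K_0}(b\circ\ell,\varphi)=0$ whenever $\ell$ is affine,
$\nabla\ell=e$, and $\varphi\in H^s(\R^d)$ has compact support in $\{\ell>0\}$.
The constants depend only on $d,s,\lambda,\Lambda,\Lambda_0$.
\end{Proposition}

\begin{proof}
For $\varphi\in C_c^\infty(\R)$, let
\[
L\varphi(x)=\frac12\int_{\R^d}\big(\varphi(x+e\cdot h)+\varphi(x-e\cdot h)-2\varphi(x)\big)K_0(h)\dd h .
\]
The symbol of $-L$ is $\Psi(\xi)=\int(1-\cos(\xi e\cdot h))K_0(h)\dd h\asymp|\xi|^{2s}$.
The upper bound on $K_0$ gives
\begin{equation}\label{eq:Ldecay}
|L(\varphi(\cdot/R))(x)|\le C(\varphi)R^{-2s}(1+|x|/R)^{-1-2s}\qquad\forall R>0 .
\end{equation}

\textbf{Step 1:} We factorize $a+\Psi$ for $a>0$. By the L\'evy--Khintchine
formula, $e^{-t\Psi}$ is the Fourier transform of an even probability measure
$\mu_t$. Let $\nu$ be the restriction of $\int_0^\infty t^{-1}e^{-at}\mu_t\dd t$
to $(0,\infty)$. Then
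\[
2\int(1-\cos\xi x)\dd\nu(x)=\int_0^\infty e^{-at}\big(1-e^{-t\Psi(\xi)}\big)\frac{\mathrm dt}t
=\log\frac{a+\Psi(\xi)}a .
\]
Put $\xi=z\theta$ with $z>0$, and integrate against the Cauchy distribution in
$\theta$. We get
\[
2\int(1-e^{-zx})\dd\nu(x)=\int_\R\log\frac{a+\Psi(z\theta)}a\,\frac{\mathrm d\theta}{\pi(1+\theta^2)}
\le\log\frac{C(a+z^{2s})}a .
\]
In particular, $\int(1\wedge x)\dd\nu<\infty$. Therefore
\[
F(z)=\sqrt a\,\exp\Big(\int(1-e^{-zx})\dd\nu(x)\Big)
\]
is continuous in $\{\operatorname{Re}z\ge0\}$ and holomorphic in the interior.
Again by the L\'evy--Khintchine formula, $1/F$ is the Laplace transform of a
finite measure $U\ge0$ on $[0,\infty)$. We have shown that
\begin{equation}\label{eq:F}
|F(i\xi)|^2=a+\Psi(\xi)\quad(\xi\in\R),\qquad F(z)^2\lesssim a+z^{2s}\quad(z>0).
\end{equation}
Since $1-e^{-zx}\cos\xi x\le(1-e^{-zx})+(1-\cos\xi x)$, we also have
$|F(z+i\xi)|\le a^{-1/2}F(z)|F(i\xi)|$. Thus $F$ grows at most polynomially.

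Let $\varphi\in C_c^\infty((0,\infty))$. Its Laplace transform $\tilde\varphi$
decays faster than any power in $\{\operatorname{Re}z\ge0\}$. By Parseval's
identity, \eqref{eq:F}, and Cauchy's theorem,
\begin{equation}\label{eq:U}
\int(a\varphi-L\varphi)\dd U=\frac1{2\pi}\int_\R\frac{(a+\Psi(\xi))\,\tilde\varphi(i\xi)}{\overline{F(i\xi)}}\dd\xi
=\frac1{2\pi}\int_\R F(i\xi)\tilde\varphi(i\xi)\dd\xi=0 .
\end{equation}

\textbf{Step 2:} We construct $b$ and prove \eqref{eq:b}. Let
$b_a(x)=U((-\infty,x])$. By Fourier inversion and \eqref{eq:F}, we have for
$h>0$, uniformly in $a$,
\[
b_a(x+h)-b_a(x)\lesssim\int_\R\big(h\wedge|\xi|^{-1}\big)|\xi|^{-s}\dd\xi\lesssim h^s .
\]
So, along a sequence $a\to0$, the functions $b_a$ converge locally uniformly to a
nondecreasing function $b$. It vanishes on $(-\infty,0]$ and satisfies the upper
bounds in \eqref{eq:b}. Since $\int_0^\infty e^{-y}b_a(y/z)\dd y=1/F(z)$, we
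obtain from \eqref{eq:F}, for all $z,k>0$,
\[
cz^{-s}\le\int_0^\infty e^{-y}b(y/z)\dd y\le b(k/z)+Cz^{-s}\int_k^\infty e^{-y}y^s\dd y .
\]
Choosing $k$ large gives the lower bound in \eqref{eq:b}.

\textbf{Step 3:} We verify the equation. Integrate by parts in \eqref{eq:U} and
let $a\to0$, using \eqref{eq:Ldecay}. This gives $\int bL\varphi'=0$. Hence there
is $c_0\in\R$ with $\int bL\varphi=c_0\int\varphi$ for all
$\varphi\in C_c^\infty((0,\infty))$. Replacing $\varphi$ by $\varphi(\cdot/R)$,
we find $c_0R=O(R^{1-s})$ as $R\to\infty$ by \eqref{eq:Ldecay}, so $c_0=0$.

If now $\varphi\in C_c^\infty(\{\ell>0\})$, let $\bar\varphi$ be the density of
the image of $\varphi\dd x$ under $\ell$. By Fubini's theorem,
$\cE^{K_0}(b\circ\ell,\varphi)=-\int bL\bar\varphi=0$. The general case follows
by mollification, because $b\circ\ell\in L^1_{2s}\cap H^s_{\rm loc}$. The latter
is a consequence of \eqref{eq:b} and monotonicity, see \eqref{eq:Hs} below.
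\end{proof}

\section{Freezing estimates}\label{sec:freeze}

In this section, $(0,0)$ is admissible for $(I,D)$, and constants depend only on
\begin{equation}\label{eq:data}
d,\ s,\ \sigma,\ \alpha,\ \lambda,\ \Lambda,\ R_0,\ \Lambda_0,\ \diam D .
\end{equation}
Let $K_0,\omega$ be as in Definition \ref{def:adm}, and let $b$ be given by
Proposition \ref{prop:b} with $e=\nabla\omega(0)$. Fix
$\zeta\in C_c^\infty(B_{R_0})$ with $\ind_{B_{R_0/2}}\le\zeta\le1$, and set
\[
\psi=\zeta\cdot(b\circ\omega).
\]
This function is continuous. By (A2) and \eqref{eq:b},
\begin{equation}\label{eq:psi}
0\le\psi\lesssim d_D^s\quad\text{in }\R^d,\qquad\psi\gtrsim d_D^s\quad\text{in }B_{R_0/2}.
\end{equation}
The next lemma says that $\psi$ is almost a solution on small scales. The bound
dictated by scaling would be the one with $\delta=0$.

\begin{Lemma}\label{lem:freeze}
Let $\delta=\min\{\sigma,\alpha s(1-s)/2\}$. Then $\psi\in H^s_D$, and
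\[
|\cE_t(\psi,\varphi)|\lesssim R^{\frac d2+\delta}[\varphi]
\]
for all $R>0$, all $t\in I$ with $|t|\le R^{2s}$, and all
$\varphi\in H^s_{D\cap B_R}$.
\end{Lemma}

\begin{proof}
Let $\ell(x)=\omega(0)+e\cdot x+2\Lambda_0R^{1+\alpha}$ and $w=b\circ\ell$.

\textbf{Step 1:} Let $\phi\in\{\omega,\ell\}$. Then $\partial_d\phi=1$ and
$|\nabla\phi|\le2\Lambda_0$. Since $b$ is monotone, we have
$|b(\phi(x+h))-b(\phi(x))|\le b(\phi(x)+k)-b(\phi(x)-k)$ with $k=2\Lambda_0|h|$.
Moreover, for any $a\in\R$,
\[
\int_a^{a+4R}\big(b(y+k)-b(y-k)\big)\dd y=\int_{a-k}^{a+k}\big(b(y+4R)-b(y)\big)\dd y\lesssim kR^s .
\]
Integrating first in $x_d$, we deduce
\begin{equation}\label{eq:BV}
\int_{B_{2R}}|b(\phi(x+h))-b(\phi(x))|\dd x\lesssim R^{d-1+s}|h| .
\end{equation}
The integrand is at most $C|h|^s$, so
\begin{equation}\label{eq:Hs}
[b\circ\phi]^2_{H^s(B_{2R})}\lesssim R^{d-1+s}\int_{B_{4R}}|h|^{1-s-d}\dd h\lesssim R^d .
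\end{equation}
In particular, $\psi\in H^s_D$ and $[\psi]\lesssim1$. This proves the lemma for
$R\ge R_0/4$. From now on, let $R<R_0/4$.

\textbf{Step 2:} We estimate $\Phi=\psi-w$. By (A2),
\begin{equation}\label{eq:taylor}
|\omega(x)-\omega(0)-e\cdot x|\le\Lambda_0|x|^{1+\alpha}.
\end{equation}
Use this and \eqref{eq:b} in $B_{R_0/2}$, and $\psi+w\lesssim|x|^s$ outside. We
obtain
\begin{equation}\label{eq:Phi}
|\Phi(x)|\lesssim(R+|x|)^{s+s\alpha}\qquad\forall x\in\R^d .
\end{equation}
Let $\theta=s(1-s)$. For $x,x+h\in B_{2R}$, it follows that
\[
|\Phi(x+h)-\Phi(x)|\lesssim\big(|h|\wedge R^{1+\alpha}\big)^s\le|h|^{s-\theta}R^{(1+\alpha)\theta}.
\]
Since $\theta<1-s$, combining this with \eqref{eq:BV} yields
\begin{equation}\label{eq:PhiHs}
[\Phi]^2_{H^s(B_{2R})}\lesssim R^{d-1+s+(1+\alpha)\theta}\int_{B_{4R}}|h|^{1-s-\theta-d}\dd h\lesssim R^{d+\alpha\theta}.
\end{equation}

\textbf{Step 3:} On $\supp\varphi$ we have $\omega\ge0$, and thus $\ell>0$ by
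\eqref{eq:taylor}. Hence $\cE^{K_0}(w,\varphi)=0$, that is,
\[
\cE_t(\psi,\varphi)=\cE_t(\Phi,\varphi)+(\cE_t-\cE^{K_0})(w,\varphi).
\]
By (A1), \eqref{eq:Hs}, and \eqref{eq:PhiHs}, the contribution of
$B_{2R}\times B_{2R}$ to the right-hand side is at most
\[
C\big([\Phi]_{H^s(B_{2R})}+R^\sigma[w]_{H^s(B_{2R})}\big)[\varphi]\lesssim R^{\frac d2+\delta}[\varphi].
\]
By symmetry, it remains to consider $x\in B_R$ and $y\notin B_{2R}$. By
\eqref{eq:Phi}, (A1), and \eqref{eq:b}, this region contributes at most
\[
C\|\varphi\|_{L^1}\int_{\R^d\setminus B_{2R}}\frac{|y|^{s+s\alpha}+|y|^{s+\sigma}}{|y|^{d+2s}}\dd y
\lesssim R^{\delta-s}\|\varphi\|_{L^1},
\]
where we used $s\alpha,\sigma\in[\delta,s)$. We conclude by the Poincar\'e
inequality $\|\varphi\|_{L^1}\lesssim R^{\frac d2+s}[\varphi]$.
\end{proof}

\section{Dirichlet heat kernel bounds}\label{sec:hk}

Both theorems will be derived from the following proposition. We write
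\[
m(t,x)=1\wedge\frac{d_D^s(x)}{\sqrt t},\qquad
E_\eps(t,x)=\Big\{y:\ |y-x|<\eps^{-1}t^{\frac1{2s}},\ d_D(y)>\eps t^{\frac1{2s}}\Big\}.
\]

\begin{Proposition}\label{prop:key}
Let $(t_0,x_0)$ be admissible for $(I,D)$. For $0<t<|I|$, set
\[
v(t,y)=\begin{cases}
p_{t_0,t_0+t}(y,x_0)&\text{if $t_0$ is the left endpoint of $I$},\\
p_{t_0-t,t_0}(x_0,y)&\text{if $t_0$ is the right endpoint of $I$}.
\end{cases}
\]
There are $\eps,T\in(0,1)$ such that
\begin{itemize}
\item[(i)] $v(t,y)\lesssim m(t,x_0)H(t,y-x_0)$ for all $t$ and $y$,
\item[(ii)] $\int_{E_\eps(t,x_0)}v(t,y)\dd y\gtrsim m(t,x_0)$ if $t\le T$.
\end{itemize}
All constants, including $\eps$ and $T$, depend only on the quantities in
\eqref{eq:data}.
\end{Proposition}

By Lemma \ref{lem:kernel}(iii), we may assume in the proof that $t_0=0$ is the
left endpoint of $I$. We use the coordinates of Definition \ref{def:adm}, so
$x_0=0$. With $\psi$ from Section \ref{sec:freeze}, we define for $t\in I$
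\[
M(t)=\int v(t,y)\dd y,\qquad A(t)=\sup_{0<\tau\le t}\sqrt\tau M(\tau),\qquad N(t)=\int v(t,y)\psi(y)\dd y .
\]
By Lemma \ref{lem:kernel}(i), $M$ is nonincreasing and $A\le1$.

\subsection{An almost conserved quantity}

We first show that the mass controls $v$ pointwise.

\begin{Lemma}\label{lem:point}
It holds $v(t,y)\lesssim A(t)\,t^{-1/2}H(t,y)$ for $t\in I$ and $y\in\R^d$.
\end{Lemma}

\begin{proof}
By \eqref{eq:CK}, we have
$v(t,y)\lesssim t^{-d/(2s)}M(t/2)\lesssim A(t)\,t^{-1/2-d/(2s)}$. It remains to
show that
\[
S:=\sup_{0<\tau\le t}\ \sup_{y}\ \tau^{-1/2}|y|^{d+2s}v(\tau,y)\lesssim A(t).
\]
Note that $S<\infty$, since $v\lesssim H$. For $\theta\in(0,1)$, write
$v(\tau,y)=\int p_{\theta\tau,\tau}(y,z)v(\theta\tau,z)\dd z$. On
$\{|z|\le|y|/2\}$, use $p_{\theta\tau,\tau}(y,z)\lesssim\tau|y|^{-d-2s}$. On the
complement, use the definition of $S$ and
$\int p_{\theta\tau,\tau}(y,z)\dd z\le1$. This gives
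\[
|y|^{d+2s}v(\tau,y)\le C\tau M(\theta\tau)+2^{d+2s}\sqrt{\theta\tau}\,S .
\]
Thus $S\le C\theta^{-1/2}A(t)+2^{d+2s}\theta^{1/2}S$, and we choose $\theta$
small.
\end{proof}

\begin{Lemma}\label{lem:moment}
It holds $|N(t)-\psi(0)|\lesssim t^{\frac\delta{2s}}A(t)$ for $t\in I$.
\end{Lemma}

\begin{proof}
Let $A=A(t)$ and $\rho_j=2^jt^{1/(2s)}$. Take a smooth partition of unity
$1=\sum_{j\ge0}\chi_j$ on $\R^d$ with $\supp\chi_j\subset B_{\rho_j}$ and
$|\nabla\chi_j|\lesssim\rho_j^{-1}$, such that $\chi_j=0$ in $B_{\rho_j/4}$ for
$j\ge1$. By Lemma \ref{lem:point}, we have for $\tau\in[t/2,t]$
\[
\|v(\tau)\|_{L^1}\lesssim At^{-1/2},\qquad
\|v(\tau)\|_{L^\infty(\supp\chi_j)}\lesssim At^{1/2}\rho_j^{-d-2s}.
\]
Hence Lemma \ref{lem:cacc} yields
\[
\int_{t/2}^t[\chi_jv]^2\dd\tau\lesssim\rho_j^d\big(At^{1/2}\rho_j^{-d-2s}\big)^2
+t\,\rho_j^{-2s}A^2\rho_j^{-d-2s}=2A^2t\,\rho_j^{-d-4s}.
\]
Now we test the equation for $v$ with $\psi$, and apply Lemma \ref{lem:freeze} to
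$\varphi=\chi_jv(\tau)$ with $R=\rho_j$. Only finitely many of these functions
are nonzero, since $D$ is bounded. By the Cauchy--Schwarz inequality in time and
$\delta<2s$,
\[
|N(t)-N(t/2)|\le\sum_{j\ge0}\int_{t/2}^t|\cE_\tau(\psi,\chi_jv)|\dd\tau
\lesssim At\sum_{j\ge0}\rho_j^{\delta-2s}\lesssim t^{\frac\delta{2s}}A(t).
\]
Replace $t$ by $2^{-k}t$ and sum over $k\ge0$. Since $A(\cdot)$ is nondecreasing
and $N(0+)=\psi(0)$ by Lemma \ref{lem:kernel}(ii), the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $\rho=d_D(0)$, so that $\psi(0)\asymp\rho^s$. Let $\eps\in(0,1)$ and
$0<T\le(\eps R_0/2)^{2s}$. For $t\in I$ with $t\le T$, write $R=t^{1/(2s)}$ and
$E=E_\eps(t,0)\subset B_{R_0/2}$. By (A2), every $y\in D\setminus E$ satisfies
$|y|\ge R/\eps$ or $0<\omega(y)\le\Lambda_0\eps R$. In the second region we
integrate first in $y_d$, and find
\begin{equation}\label{eq:outside}
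\int_{D\setminus E}H(t,y)(R+|y|)^s\dd y\lesssim\eps^sR^s+\eps R^s\lesssim\eps^sR^s .
\end{equation}

\textbf{Step 1:} We prove (i). In $E$, we have $\psi\gtrsim\eps^s\sqrt t$ by
\eqref{eq:psi}. Outside $E$, we use Lemma \ref{lem:point} and \eqref{eq:outside}.
Together with Lemma \ref{lem:moment}, this gives
\[
\sqrt t\,M(t)\le C\eps^{-s}N(t)+C\eps^sA(t)
\le C\eps^{-s}\rho^s+C\big(\eps^s+\eps^{-s}T^{\frac\delta{2s}}\big)A(t).
\]
Choose first $\eps$ and then $T$ so small that the factor in front of $A(t)$ is
at most $1/2$. Taking the supremum over earlier times and absorbing, we get
$A(t)\lesssim\rho^s$ for $t\le T$. For $t\in I$ with $t>T$, we have
$\sqrt t\,M(t)\le M(T)\lesssim\rho^s$. Therefore
\begin{equation}\label{eq:A}
A(t)\lesssim\rho^s\qquad\forall t\in I .
\end{equation}
Now (i) follows from Lemma \ref{lem:point} and $v\lesssim H$.

\textbf{Step 2:} We prove (ii), with a new choice of $\eps$ and $T$. By Lemma
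\ref{lem:moment} and \eqref{eq:A}, we have $N(t)\ge\psi(0)/2$ if $T$ is small.
Let $m=m(t,0)$. By \eqref{eq:psi},
\[
\psi(y)\lesssim(\rho+|y|)^s\le\Big(1\vee\frac\rho R\Big)^s(R+|y|)^s=\frac{\rho^s}{mR^s}(R+|y|)^s .
\]
Using (i) and \eqref{eq:outside} outside $E$, we obtain
\[
c\rho^s\le N(t)\le C\rho^s\Big(\frac{\eps^{-s}}m\int_Ev(t,y)\dd y+\eps^s\Big),
\]
with $c,C$ independent of $\eps$ and $T$. It remains to fix $\eps$ with
$C\eps^s\le c/2$, and then $T$.
\end{proof}

\subsection{Upper and lower Dirichlet heat kernel bounds}

\begin{proof}[Proof of Theorem \ref{thm:hk}]
Let $D=\Omega$, $t\in(0,1)$, and $x,y\in\Omega$. We have to show that
$p_{0,t}(x,y)\asymp m(t,x)m(t,y)H(t,x-y)$. By Lemma \ref{lem:adm}, Proposition
\ref{prop:key} applies at $(0,y)$ and at $(t,x)$.

For the upper bound, \eqref{eq:CK} and Proposition \ref{prop:key}(i) give
\[
p_{0,t}(x,y)\lesssim m(t,x)m(t,y)\int H(t,x-z)H(t,z-y)\dd z .
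\]
For every $z$, one of the two factors in the integral is at most $CH(t,x-y)$.
Since $\|H(t,\cdot)\|_{L^1}\lesssim1$, the upper bound follows.

For the lower bound, let $R=t^{1/(2s)}$, $\theta=T/4$, and
$E=E_\eps(\theta t,x)$. By Proposition \ref{prop:key}(ii),
\[
\int_Ep_{(1-\theta)t,t}(x,z)\dd z\gtrsim m(t,x),\qquad
\int_{B_{R/\eps}(y)}p_{0,\tau}(w,y)\dd w\gtrsim m(t,y)\quad\forall\tau\in(0,\theta t] .
\]
Let $z\in E$ and $\kappa=\min\{\theta/4,\eps\theta^{1/(2s)}\}$. We apply
\eqref{eq:whi} in $(\theta t/4,(1-\theta)t)\times B_{\kappa R}(z)$ and get
\[
p_{0,(1-\theta)t}(z,y)\gtrsim\int_{\theta t/2}^{\theta t}\int_{B_{R/\eps}(y)}
\frac{p_{0,\tau}(w,y)}{(R+|w-z|)^{d+2s}}\dd w\dd\tau\gtrsim m(t,y)H(t,x-y),
\]
because $|w-z|\le|x-y|+2R/\eps$. Multiply by $p_{(1-\theta)t,t}(x,z)$, integrate
over $E$, and use \eqref{eq:CK}.
\end{proof}

\section{\texorpdfstring{$C^s$}{Cs} regularity}\label{sec:Cs}

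In this section we prove Theorem \ref{thm:reg}(i). Let $D=\Omega\cap B_1$ and
$\mathcal T(t)=\Tail(u(t,\cdot);1/2,0)$. By linearity, we may assume that
\[
\|u\|_{L^2(Q_1^\Omega)}+\|\mathcal T\|_{L^p((-1,0))}+\|f\|_{L^q_tL^r_x(Q_1^\Omega)}\le1 .
\]
For $-1<\tau<t<0$, set
\[
\Gamma(t,\tau)=1+\mathcal T(\tau)+(t-\tau)^{-\frac d{2sr}}\|f(\tau)\|_{L^r(D)} .
\]
The assumptions on $p,q,r$ say precisely that $p'/2<1$ and
$(\frac12+\frac d{2sr})q'<1$. So, by H\"older's inequality,
\begin{equation}\label{eq:exponents}
\int_{-1}^t\frac{\Gamma(t,\tau)}{\sqrt{t-\tau}}\dd\tau\lesssim1 .
\end{equation}

\begin{Lemma}\label{lem:decay}
It holds $|u|\lesssim d_\Omega^s$ a.e.\ in $Q_{3/4}$.
\end{Lemma}

\begin{proof}
\textbf{Step 1:} We bound the energy of $u$. Since $u$ is a weak solution that
vanishes in $B_1\setminus\Omega$, we have $u\in L^2((-1,0);H^s(B_1))$. Let
$\chi(t,x)$ be smooth and vanish for $|x|\ge19/20$. Then
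\[
|\cE_t(u,\chi\varphi)|\le C(\chi)\big(\|u(t)\|_{H^s(B_1)}+\mathcal T(t)\big)\|\varphi\|_{H^s(\R^d)}
\qquad\forall\varphi\in H^s_D,
\]
so the equation shows that $\chi u\in\cW((-1,0);D)$. Fix such a $\chi$ with
$\ind_{Q_{11/12}}\le\chi\le\ind_{Q_{19/20}}$ for $t\le0$, and set $\hat u=\chi u$.
In Lemma \ref{lem:cacc} we have
$J\lesssim\|u(t)\|_{L^2(B_1)}^2+\mathcal T(t)^2$, and therefore
\begin{equation}\label{eq:uenergy}
\sup_t\|\hat u(t)\|_{L^2}^2+\int_{-1}^0[\hat u]^2\dd t\lesssim1 .
\end{equation}

\textbf{Step 2:} Fix $(t_0,x_0)\in Q_{3/4}^\Omega$ with $t_0<0$. Let
$\rho=d_\Omega(x_0)$, and let $G(t,y)=p_{t,t_0}(x_0,y)$ be the heat kernel of $D$.
By Lemma \ref{lem:adm} and Proposition \ref{prop:key}(i),
\begin{equation}\label{eq:G}
G(t,y)\lesssim\frac{\rho^s}{\sqrt{t_0-t}}H(t_0-t,y-x_0)\qquad\forall t\in(-1,t_0).
\end{equation}
In particular, $G\lesssim\rho^s$ outside $Q_{7/9}$. Let $\hat G=\hat\chi G$, where
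$\hat\chi(x)$ is a smooth cutoff function that vanishes in $B_{7/9}$ and equals
one outside $B_{4/5}$. Apply Lemma \ref{lem:cacc} and \eqref{eq:J} backward in
time. This gives
\begin{equation}\label{eq:Genergy}
\sup_t\|\hat G(t)\|_{L^2}^2+\int_{-1}^{t_0}[\hat G]^2\dd t
\lesssim\rho^{2s}+\rho^s\int_{-1}^{t_0}\|G(t)\|_{L^1}\dd t\lesssim\rho^{2s}.
\end{equation}

\textbf{Step 3:} Let $\eta$ be smooth with
$\ind_{Q_{5/6}}\le\eta\le\ind_{Q_{7/8}}$ for $t\le0$. We test the equation for $u$
with $\eta G$, and the equation for $G$ with $\eta u$. For $t_1\in(-1,t_0)$, the
product rule yields
\begin{equation}\label{eq:green}
P_{t_1,t_0}\big(\eta u(t_1)\big)(x_0)=\int_{-1}^{t_1}\int_D(\eta f+u\,\partial_t\eta)\,G\dd y\dd t+\int_{-1}^{t_1}Z(t)\dd t,
\end{equation}
where $Z=\cE_t(\eta u,G)-\cE_t(u,\eta G)$, that is,
\[
Z(t)=\frac12\iint(\eta(x)-\eta(y))\big(u(y)G(x)-u(x)G(y)\big)K(t,x,y)\dd x\dd y .
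\]
We claim that the right-hand side of \eqref{eq:green} is at most $C\rho^s$ in
absolute value. For the term with $f$, this follows from \eqref{eq:G}, H\"older's
inequality, and \eqref{eq:exponents}. For the term with $\partial_t\eta$, note
that $G\lesssim\rho^s$ on its support.

Split $Z=Z_1+Z_2$, corresponding to $|x-y|\ge1/30$ and $|x-y|<1/30$. Only times
$t>-(7/8)^{2s}$ contribute. For these, \eqref{eq:uenergy} and \eqref{eq:G} give
\[
|Z_1(t)|\lesssim\|G(t)\|_{L^1}\|u(t)\|_{L^1_{2s}}\lesssim\rho^s\,\frac{1+\mathcal T(t)}{\sqrt{t_0-t}},
\]
so $\int|Z_1|\dd t\lesssim\rho^s$ by \eqref{eq:exponents}. If $|x-y|<1/30$ and
$\eta(t,x)\ne\eta(t,y)$, then $x,y\in B_{11/12}\setminus B_{4/5}$. Hence
$u=\hat u$ and $G=\hat G$ at both points, and
\[
|u(y)G(x)-u(x)G(y)|\le|\hat u(x)-\hat u(y)|\,\hat G(x)+|\hat u(x)|\,|\hat G(x)-\hat G(y)| .
\]
Since $|\eta(x)-\eta(y)|\lesssim|x-y|$, the Cauchy--Schwarz inequality gives
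$|Z_2|\lesssim[\hat u]\|\hat G\|_{L^2}+\|\hat u\|_{L^2}[\hat G]$. Thus
$\int|Z_2|\dd t\lesssim\rho^s$ by \eqref{eq:uenergy} and \eqref{eq:Genergy}, which
proves the claim.

We have shown that $|P_{t_1,t_0}(\eta u(t_1))|\lesssim d_\Omega^s$ in
$\Omega\cap B_{3/4}$. As $t_1\nearrow t_0$, we have $\eta u(t_1)\to\eta u(t_0)$
and $P^*_{t_1,t_0}\varphi\to\varphi$ in $L^2(D)$ for every $\varphi\in L^2(D)$.
So $P_{t_1,t_0}(\eta u(t_1))$ converges weakly to $\eta u(t_0)$, and the lemma
follows.
\end{proof}

It remains to combine Lemma \ref{lem:decay} with the interior estimate.

\begin{proof}[Proof of Theorem \ref{thm:reg}(i)]
Let $z_0=(t_0,x_0)\in Q_{1/2}^\Omega$ with $t_0<0$, and let
$R=\kappa d_\Omega(x_0)$. We fix $\kappa\in(0,1/8)$, independent of $z_0$, so
small that $Q_{2R}(z_0)\subset Q_{3/4}^\Omega$ and
$\Lambda_0(3\kappa)^\sigma\le\eps_0$. By (A1), Proposition \ref{prop:int}(ii) then
applies in every cylinder contained in $Q_R(z_0)$. We claim that
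\begin{equation}\label{eq:claim}
[u]_{C^s_p(Q_{R/2}(z_0))}\lesssim1 .
\end{equation}

Let $t_1=t_0-R^{2s}$ and $\bar u=u\ind_{B_{2R}(x_0)}$. In $Q_R(z_0)$, this function
solves the equation with right-hand side
\[
F(t,x)=f(t,x)+\int_{\R^d\setminus B_{2R}(x_0)}u(t,y)K(t,x,y)\dd y .
\]
By Lemma \ref{lem:decay}, we have $|\bar u|\lesssim R^s$ and
$|F-f|\lesssim R^{-s}+\mathcal T(t)$ for $t\in(t_1,t_0)$. Let $P_{\tau,t}$ now be
the solution operator in $B_R(x_0)$, and set $v_\tau(t,x)=P_{\tau,t}F(\tau)(x)$.
By Lemma \ref{lem:kernel}(i) and \eqref{eq:exponents},
\begin{equation}\label{eq:vtau}
\|v_\tau(t)\|_{L^\infty}\lesssim\sqrt{t-\tau}\,\gamma(t,\tau),\qquad
\gamma(t,\tau):=\frac{R^{-s}+\Gamma(t,\tau)}{\sqrt{t-\tau}},\qquad
\int_{t_1}^t\gamma(t,\tau)\dd\tau\lesssim1 .
\end{equation}
We extend $v_\tau$ and $\gamma$ by zero for $t\le\tau$. For $z=(t,x)$ and
$z'=(t',x')$ in $Q_{R/2}(z_0)$ with $t'\le t$, we have
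\[
|v_\tau(z)-v_\tau(z')|\lesssim|z-z'|_p^s\big(\gamma(t,\tau)+\gamma(t',\tau)\big).
\]
Indeed, let $\tau<t$ and $R'=\frac12(\frac{t-\tau}2)^{1/(2s)}$. If
$z'\in Q_{R'/2}(z)$, this is Proposition \ref{prop:int}(ii) in $Q_{R'}(z)$.
Otherwise $\sqrt{t-\tau}\lesssim|z-z'|_p^s$, and it follows from \eqref{eq:vtau}.

Consequently, $w=\int_{t_1}^{t_0}v_\tau\dd\tau$ satisfies $|w|\lesssim R^s$ and
$[w]_{C^s_p(Q_{R/2}(z_0))}\lesssim1$. By Duhamel's formula, $\bar u-w$ is caloric
in $Q_R(z_0)$. It is bounded by $CR^s$, so Proposition \ref{prop:int}(ii) yields
\eqref{eq:claim}.

Finally, let $z=(t,x)\in Q_{1/2}^\Omega$ with $t\le t_0$. If $z\in Q_{R/2}(z_0)$,
then $|u(z)-u(z_0)|\lesssim|z-z_0|_p^s$ by \eqref{eq:claim}. Otherwise
$d_\Omega(x)+d_\Omega(x_0)\lesssim|z-z_0|_p$, and the same bound follows from Lemma
\ref{lem:decay}. That lemma also bounds $\sup|u|$, and $u$ extends to the closure
by uniform continuity.
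\end{proof}

\section{Hopf lemma}\label{sec:Hopf}

\begin{proof}[Proof of Theorem \ref{thm:reg}(ii)]
Let $D=\Omega\cap B_1$. Since $0\in\partial\Omega$, we have $d_D=d_\Omega\le1$ in
$B_{1/2}$. Let $\eps,T$ be given by Lemma \ref{lem:adm} and Proposition
\ref{prop:key}. If the first alternative fails, there is $\theta\in(0,T)$ with
$3\theta<1-2^{-2s}$ such that
\[
\mu:=\int_{-1+\theta}^{-2^{-2s}-2\theta}\|u(t)\|_{L^1_{2s}}\dd t>0 .
\]
From now on, constants may depend on $\theta$. Let
$(t_0,x_0)\in Q_{1/2}^\Omega$ with $t_0<0$, and set $t_1=t_0-\theta$ and
$E=E_\eps(\theta,x_0)$. For $y\in E$, we apply \eqref{eq:whi} in
$(-1,t_1)\times B_\kappa(y)$, with $R=1$ and
$\kappa=\min\{\theta,\eps\theta^{1/(2s)}\}$. By Step 1 in the proof of Lemma
\ref{lem:decay}, $u$ is continuous in time with values in $L^2(B_{3/4})$, and
$E\Subset B_{3/4}$. We deduce that $u(t_1)\ge c\mu$ a.e.\ in $E$.

As $u\ge0$ and $f\ge0$, the comparison principle gives
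$u(t)\ge c\mu P_{t_1,t}\ind_E$ for $t\in(t_1,0)$, where $P_{t_1,t}$ is the solution
operator in $D$. Both sides are continuous at $(t_0,x_0)$. So, by Proposition
\ref{prop:key}(ii),
\[
u(t_0,x_0)\gtrsim\mu\int_Ep_{t_0-\theta,t_0}(x_0,y)\dd y\gtrsim\mu\,m(\theta,x_0)\ge\mu\,d_\Omega^s(x_0).
\]
The case $t_0=0$ follows by continuity.
\end{proof}

\end{document}
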